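# HEDGING WITH THE UNDERLYING BONDS, AND BLACK'S FORMULA FOR ALL TENORS

Claude

*Autonomous unpublished manuscript*

We determine the nondegenerate infinite-factor Markovian HJM models with positive rates in which every caplet is replicated by its two underlying bonds. These models are indexed by positive definite functions, and in all of them the instantaneous forward rates are lognormal. Such rates need not explode, and we give an integral test for existence which is sharp in the time-homogeneous case. One member of the family prices the caplets of all maturities and all tenors by Black's formula. Given the initial curve and the volatility, it is the only arbitrage-free market that does so. No arbitrage-free market does the same for caplets and swaptions together.

**1. Introduction.** This paper asks which models of the bond market justify the way interest rate options are traded. We write $P_t(T)$ for the price at time $t$ of the zero-coupon bond with maturity $T$, and $f_t(T)$ for the instantaneous forward rate. A caplet on the period $[S,T]$ is an option on the ratio of two bond prices. It is traditionally hedged with those two bonds and quoted by Black's formula, whatever the tenor $T-S$.

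Theory has supported these habits only in part. Carmona and Tehranchi (2004) stressed that finite-factor models allow hedging with bonds unrelated to the claim. For a class of infinite-factor models they proved that the hedge is unique and uses no bond longer than those underlying the claim. Their hedge, however, is a distribution on a whole interval of maturities. On the pricing side, lognormal forward rates explode in the classical model of Heath, Jarrow and Morton (1992), henceforth HJM. The market models designed to avoid this are lognormal for one tenor only.

These difficulties have a common resolution. The correlation between two forward rates should depend on the interest that accrues between their maturities:

$$
d\langle f(u),f(v)\rangle_t=f_t(u)f_t(v)\,\rho_t\Big(\int_u^v f_t(x)\,dx\Big)dt, \tag{1}
$$

where $\rho_t$ is a positive definite function. We call such models *flow models*.

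In Section 2 we review the lognormal market models and establish two restrictions that hold in every arbitrage-free market. If Black's formula prices all caplets, they share one volatility. Moreover, it can never price two adjacent caplets together with the swaption on the same dates (Theorem 2.6).

In Section 3 we construct the flow models and give the integral test for their existence (Theorem 3.3). In these models every integrable claim on finitely many bonds is replicated by exactly those bonds.

In Section 4 we show that a multiple of $2e^{-2|y|}-e^{-|y|}$ in (1) makes the simple rates of all tenors, and the instantaneous rates, lognormal simultaneously. The resulting market is unique in law, without any Markov or continuity assumption, and it requires infinitely many factors (Theorem 4.1).

In Section 5 we prove the converse of the hedging result. Among nondegenerate Markovian models with positive rates and locally Lipschitz caplet prices, every caplet is hedged by its two bonds if and only if (1) holds (Theorem 5.8). Thus the traders' hedging rule forces lognormal forward rates.

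**2. Limitations of the lognormal market models.** We fix an arbitrary horizon $T^*<\infty$. Filtrations satisfy the usual conditions, and the initial $\sigma$-field is trivial.

DEFINITION 2.1. A *bond market* consists of a probability measure $\mathbb Q$ and strictly positive càdlàg adapted processes $B$ and $\{P_t(T)\}_{t\le T}$, $T\le T^*$, such that $B_0=1$, $P_T(T)=1$ and each $P(T)/B$ is a $\mathbb Q$-martingale.

The forward measure $\mathbb Q^T$ has density process $P_t(T)/(B_tP_0(T))$. Under it, prices in units of the $T$-bond are martingales. For $t\le S<T$ put

$$
Y_t(S,T)=\log\frac{P_t(S)}{P_t(T)},\qquad R_t(S,T)=e^{-Y_t(S,T)},\qquad L_t(S,T)=\frac{e^{Y_t(S,T)}-1}{T-S}.
$$

The caplet with strike $K>0$ pays $(T-S)(L_S(S,T)-K)^+$ at time $T$. It is equivalent to a multiple of the put $(k-R_S(S,T))^+$ paid at time $S$, where $k=(1+K(T-S))^{-1}\in(0,1)$.

DEFINITION 2.2. Let $\gamma$ be a deterministic, continuous, positive function. A positive martingale $M$ on $[0,S]$ *obeys Black's formula with volatility $\gamma$* if, for all $t<S$ and $K>0$,

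$$
\mathbb E\{(M_S-K)^+|\mathcal F_t\}=M_t\mathcal N(d_+)-K\mathcal N(d_-),\qquad d_\pm=\frac{\log(M_t/K)\pm v/2}{\sqrt v},
$$

where $v=\int_t^S\gamma^2$ and $\mathcal N$ is the standard normal distribution function.

Let $\gamma(t,S,T)$ be continuous and positive on $\{0\le t\le S\le T\le T^*\}$. A bond market is a *Black market* for $\gamma$ if every $L(S,T)$ is positive and obeys Black's formula under $\mathbb Q^T$ with volatility $\gamma(\cdot,S,T)$.

LEMMA 2.3. *The martingale $M$ obeys Black's formula with volatility $\gamma$ if and only if $dM_t=\gamma(t)M_t\,dw_t$ for an $\{\mathcal F_t\}$-Brownian motion $w$.*

PROOF. Sufficiency is classical. Conversely, call prices determine the conditional law, so $\log(M_S/M_t)$ is independent of $\mathcal F_t$ and has law $N(-v/2,v)$. For $s<t$, conditioning first on $\mathcal F_t$ gives

$$
\mathbb E\{(M_S/M_s)^{i\theta}|\mathcal F_s\}=\mathbb E\{(M_t/M_s)^{i\theta}|\mathcal F_s\}\;\mathbb E\{(M_S/M_t)^{i\theta}\}.
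$$

The last factor never vanishes. Hence $\log(M_t/M_s)$ is independent of $\mathcal F_s$ and Gaussian, with variance $\int_s^t\gamma^2$ and mean equal to minus half of this. The càdlàg process $\log M$ is then continuous by Kolmogorov's criterion, and the claim follows. $\square$

Morton (1989) showed that HJM forward rates with volatility $\gamma f_t(T)$, driven by one Brownian motion, explode. Barski and Zabczyk (2012) showed that certain pure jump noises avoid this. Miltersen, Sandmann and Sondermann (1997) and Brace, Gatarek and Musiela (1997) instead made $L(T,T+\delta)$ lognormal for one fixed $\delta$. Rates of other tenors are then derived quantities; see Schlögl (2002). Jamshidian (1997) treated swap rates in the same way.

It is commonly said that two tenors cannot both be lognormal, and neither can simple rates and swap rates. For the latter statement see Rebonato (1999). The usual argument assumes that the volatility *vectors* are deterministic. By Lemma 2.3, however, Black's formula constrains only their lengths.

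For example, suppose that $L(S,T)$ and $L(T,U)$ have volatility $\gamma$. By Itô's formula, $L(S,U)$ also has volatility $\gamma$ exactly when the correlation of the first two rates is

$$
\tfrac12\big(1+R_t(S,T)\big)\big(1+R_t(T,U)\big)-1. \tag{2}
$$

This quantity is random, but it lies in $(-\frac12,1)$, so there is no contradiction. We begin by finding the restrictions that survive when correlations may be random.

LEMMA 2.4. *Let $\mathbb Q'$ and $\mathbb Q''$ be equivalent, and let each have a density with moments of all orders with respect to the other. Suppose that $X'$ is Gaussian under $\mathbb Q'$ with variance $v'>0$, and $X''$ is Gaussian under $\mathbb Q''$ with variance $v''>0$. Let $C$ be a constant.*

(a) *If $X'\ge\min(X'',0)-C$, then $v'\le v''$.*

(b) *If $X'\ge X''-C$ on $\{X''>C\}$, then $v'\ge v''$.*

PROOF. Hölder's inequality gives $\mathbb Q'(A)\le C_p\mathbb Q''(A)^{1-1/p}$ for all $p>1$, and likewise with the measures exchanged. For large $x$ we have $\{X'<-x\}\subset\{X''<C-x\}$ in case (a), and $\{X''>x\}\subset\{X'>x-C\}$ in case (b). Take logarithms of the probabilities, divide by $x^2$, and let $x\to\infty$ and then $p\to\infty$. $\square$

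PROPOSITION 2.5. *In a Black market, $\gamma(t,S,T)$ does not depend on $S$ or $T$.*

PROOF. Let $0<t\le S<T<U$. Then $(U-S)L_t(S,U)$ dominates both $(T-S)L_t(S,T)$ and $(U-T)L_t(T,U)$. On $\mathcal F_t$, the density $d\mathbb Q^T/d\mathbb Q^U$ is a multiple of $1+(U-T)L_t(T,U)$. It is therefore bounded below and has all moments.

By Lemma 2.4, the logarithms of the three rates have equal variances. Differentiating in $t$ gives

$$
\gamma(t,S,T)=\gamma(t,S,U)=\gamma(t,T,U).
$$

Taking $U=T^*$ connects any two pairs of dates. $\square$

Now let $0<T_0<T_1<T_2$, $\delta_i=T_i-T_{i-1}$ and $\ell_i=L(T_{i-1},T_i)$. The annuity is $A=\delta_1P(T_1)+\delta_2P(T_2)$, and the swap rate is $\ell=(P(T_0)-P(T_2))/A$. It is a martingale under the measure $\mathbb Q^A$ with numeraire $A$.

THEOREM 2.6. *In no bond market do $\ell_1$, $\ell_2$ and $\ell$ all obey Black's formula, under $\mathbb Q^{T_1}$, $\mathbb Q^{T_2}$ and $\mathbb Q^A$ respectively, whatever their volatilities $\gamma_1,\gamma_2,\gamma$.*

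PROOF. Suppose that they do. Write $v_1,v_2,v$ for the integrals of the squared volatilities over $[0,t]$, where $t\le T_0$. With $m=\delta_1^{-1}+\delta_2^{-1}$ we have

$$
\ell=\pi\ell_1+(1-\pi)\ell_2,\qquad 1-\pi=\frac1{\delta_1(m+\ell_2)}.
$$

Hence $\ell\ge c\ell_1$ and $\ell\ge c\min(\ell_2,1)$ for some $c>0$. The densities of $\mathbb Q^{T_1}$ and $\mathbb Q^A$ with respect to $\mathbb Q^{T_2}$ are affine in $\ell_2$ with positive coefficients. So Lemma 2.4 applies and gives $v=v_1\le v_2$. In particular $\gamma=\gamma_1$.

The derivatives of $\log\ell$ with respect to $\log\ell_1$ and $\log\ell_2$ are

$$
p=\frac{\pi\ell_1}{\ell},\qquad b=(1-p)q,\qquad\text{where } q=\frac{m+\ell_1}{m+\ell_2}.
$$

Both lie in $(0,1)$, because $q<1+\delta_1\ell_1<(1-p)^{-1}$. Let $\chi_t\in[-1,1]$ be the instantaneous correlation of $\ell_1$ and $\ell_2$. Itô's formula gives

$$
\gamma_1^2=p^2\gamma_1^2+b^2\gamma_2^2+2pb\gamma_1\gamma_2\chi_t. \tag{3}
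$$

Thus $\gamma_1\le p\gamma_1+b\gamma_2$, that is, $q\ge\gamma_1/\gamma_2$. By continuity this holds at all times, and Lemma 2.4(b) yields $v_1\ge v_2$. Consequently $\gamma_1=\gamma_2=\gamma$ and $\ell_1\ge\ell_2$ on $[0,T_0]$.

Fix $t<T_0$, put $\bar v=\int_t^{T_0}\gamma^2$, and condition on $\mathcal F_t$ under $\mathbb Q^{T_1}$. The law of $\log\ell_1(T_0)$ is $N(\log\ell_1(t)-\bar v/2,\bar v)$. By the form of $d\mathbb Q^{T_1}/d\mathbb Q^{T_2}$, the law of $\log\ell_2(T_0)$ is a mixture, with positive weights, of the two laws $N(\log\ell_2(t)\pm\bar v/2,\bar v)$. Since $\ell_1(T_0)\ge\ell_2(T_0)$, a comparison of upper tails gives

$$
\log\frac{\ell_1(t)}{\ell_2(t)}\ge\int_t^{T_0}\gamma^2\qquad\text{almost surely.} \tag{4}
$$

In particular $\ell_1(0)>\ell_2(0)$. On $\{\ell_1>\ell_2\}$ we have $|p-b|<1<p+b$, so (3) expresses $\chi$ as a continuous function of $(\ell_1,\ell_2)$ with values in $(-1,1)$. Under $\mathbb Q^{T_2}$, the process $(\log\ell_1,\log\ell_2)$ therefore has bounded coefficients and is uniformly elliptic on compact subsets of this half-plane.

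An Itô process with bounded, uniformly elliptic coefficients stays with positive probability in any tube around a continuous path with the same starting point [Bass (1998), Theorem I.8.5]. Apply this to a thin tube around a segment of the half-plane whose endpoint violates (4) at $t=T_0/2$. This is a contradiction. $\square$

**3. Flow models.** Let $W$ be a cylindrical Wiener process on a real separable Hilbert space $H$ with norm $|\cdot|$. Let

$$
\mathcal C=\{f\in L^2[0,T^*]: f>0\text{ almost everywhere}\},
$$

with the $L^2$ norm $\|\cdot\|$. An *HJM model* is a continuous $\mathcal C$-valued process satisfying

$$
df_t(u)=\Big\langle\sigma_t(u),\,dW_t+\Big(\int_t^u\sigma_t(v)\,dv\Big)dt\Big\rangle, \tag{5}
$$

where $\sigma_t\in L^2([0,T^*];H)$ vanishes on $[0,t]$. We put $P_t(T)=\exp(-\int_t^Tf_t)$ and $B_t=\exp\int_0^tf_t$. The processes $P(T)/B$ are local martingales bounded by one, so they form a bond market. The second argument of the inner product in (5) is the differential of a $\mathbb Q^u$-Wiener process $W^u$.

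Throughout, $\rho_t(y)=\int\cos(\lambda y)\,\nu_t(d\lambda)$ for a finite symmetric measure $\nu_t$ on $\mathbb R$, and

$$
\psi_t(y)=\int_0^y\!\!\int_0^y\rho_t(x-z)\,dx\,dz=\int\frac{2(1-\cos\lambda y)}{\lambda^2}\,\nu_t(d\lambda). \tag{6}
$$

Thus $\psi_t$ is even and $\psi_t''=2\rho_t$. We require that $\rho_t(0)$ and $\psi_t(y)$ be continuous in $t\in[0,T^*)$.

DEFINITION 3.1. An HJM model is a *flow model* for $\rho$ if

$$
\Big|\int_S^T\sigma_t(u)\,du\Big|^2=\psi_t\Big(\int_S^Tf_t(u)\,du\Big),\qquad t<S<T\le T^*. \tag{7}
$$

By polarization and a change of variables, (7) is equivalent to

$$
\langle\sigma_t(u),\sigma_t(v)\rangle=f_t(u)f_t(v)\,\rho_t\Big(\int_u^vf_t\Big)\qquad\text{for almost all }u,v>t,
$$

which is (1). Letting $T\downarrow S$ in (7) gives $|\sigma_t(u)|^2=\rho_t(0)f_t(u)^2$ for almost every $u>t$. Hence $f(u)$ is a driftless geometric Brownian motion under $\mathbb Q^u$, with variance rate $\rho_t(0)$.

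A *claim on the bonds* $T_0<\dots<T_n$ is a payment at time $T_0$ which is a $\mathbb Q^{T_0}$-integrable functional of the paths of the ratios $P(T_i)/P(T_0)$. This includes caplets, swaptions, digital options and barrier options on these ratios. The claim is *replicated by these bonds* if its price, in units of the $T_0$-bond, is a constant plus a stochastic integral with respect to these ratios.

PROPOSITION 3.2. *Suppose that in a bond market every $Y(S,T)$ is continuous and satisfies $d\langle Y\rangle_t=\psi_t(Y_t)\,dt$, as it does in a flow model. Let $T_0<\dots<T_n$.*

(a) *For each $j$, the vector with coordinates $Z^i=\log(P(T_i)/P(T_j))$ is an $\{\mathcal F_t\}$-Markov process on $[0,T_0]$ under $\mathbb Q^{T_j}$. Its transition laws depend only on $\psi$.*

(b) *Every claim on the bonds $T_0,\dots,T_n$ is replicated by these bonds.*

(c) *The joint law of all bond prices under $\mathbb Q^{T^*}$ is determined by $\psi$ and $P_0$.*

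PROOF. Each $e^{Z^i}$ is a continuous martingale, so $Z^i$ has drift $-\frac12\psi_t(Z^i)$. By polarization, the covariance matrix of $Z$ is $a(t,Z_t)$, where

$$
a^{ik}(t,z)=\tfrac12\big[\psi_t(z^i)+\psi_t(z^k)-\psi_t(z^i-z^k)\big]=\int_0^{z^i}\!\!\int_0^{z^k}\rho_t(x-y)\,dx\,dy.
$$

This matrix is nonnegative definite for all $z$ and has bounded second derivatives in $z$. The symmetric square root of such a matrix is Lipschitz [Stroock and Varadhan (1979), Theorem 5.2.3]. Hence, on an extension of the probability space, $Z$ solves a stochastic differential equation with locally Lipschitz coefficients. Uniqueness for this equation proves (a).

If the law of a continuous semimartingale is determined by its initial value and characteristics, then every martingale of its natural filtration is a stochastic integral of its martingale part [Jacod and Shiryaev (2003), Theorem III.4.29]. We apply this with $j=0$. The martingale part of $Z^i$ is $\int e^{-Z^i}de^{Z^i}$. By (a), the conditional expectations of a claim in the natural filtration of $Z$ agree with those in $\{\mathcal F_t\}$. This proves (b).

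For (c), take dates $0=U_0<\dots<U_n=T^*$ and put $Z^i=\log(P(U_i)/P(T^*))$. By (a), the conditional law of $(Z^i)_{i\ge k}$ on $[U_{k-1},U_k]$, given $\mathcal F_{U_{k-1}}$, is determined by its starting value. The joint law of the $Z^i$ is therefore determined by induction on $k$. Finally, $P_{U_k}(U_i)=\exp(Z^i_{U_k}-Z^k_{U_k})$. $\square$

THEOREM 3.3. *Suppose that $\rho_t(y)$ is jointly continuous on $[0,T^*]\times\mathbb R$, with $\rho_t(0)>0$, and put $\psi^*=\max_t\psi_t$. If*

$$
\int_0^\infty\frac{dy}{1+\psi^*(y)}=\infty, \tag{8}
$$

*then there is a flow model for $\rho$ starting from every $f_0\in\mathcal C$. If $\rho_t=\gamma(t)^2\rho$ and (8) fails, there is no such model for any initial curve.*

PROOF. *Step 1: the flow.* Let $\lambda_t$ be the quantile function of $\nu_t/\rho_t(0)$. In $H=L^2((0,1);\mathbb R^2)$ define

$$
e_t(y)=\sqrt{\rho_t(0)}\,(\cos\lambda_ty,\ \sin\lambda_ty),\qquad \beta_t(y)=\int_0^ye_t(z)\,dz.
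$$

The map $e$ is bounded. It is jointly continuous because weak convergence of laws implies almost everywhere convergence of quantile functions. Moreover,

$$
\langle e_t(y),e_t(z)\rangle=\rho_t(y-z),\qquad|\beta_t(y)-\beta_t(z)|^2=\psi_t(y-z).
$$

Let $W^*$ be a cylindrical Wiener process under a measure $\mathbb Q^*$. Put $y(u)=\int_u^{T^*}f_0$ and $y^*=y(0)$. For $y\in[0,y^*]$ solve

$$
d\Phi_t(y)=\langle\beta_t(\Phi_t(y)),dW^*_t\rangle-\tfrac12\psi_t(\Phi_t(y))\,dt,\qquad\Phi_0(y)=y. \tag{9}
$$

The coefficients are locally Lipschitz, so the solutions are ordered in $y$. We have $\Phi(0)=0$, and $e^{\Phi(y^*)}$ is a positive local martingale. Hence no solution explodes.

Stop all the solutions when $\Phi(y^*)$ reaches a large level. The difference quotients $(\Phi(y')-\Phi(y))/(y'-y)$ then solve linear equations with uniformly bounded coefficients, namely the averages of $e_t$ and of $-\langle e_t,\beta_t\rangle$ between $\Phi_t(y)$ and $\Phi_t(y')$. Their moments of every order are thus bounded, and $\Phi$ has a jointly continuous version.

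As $y'\to y$ these coefficients converge. So the quotients converge in $L^2(\Omega;C[0,T^*])$ to the positive solution of

$$
dJ_t(y)=J_t(y)\big\langle e_t(\Phi_t(y)),\,dW_t^*-\beta_t(\Phi_t(y))\,dt\big\rangle,\qquad J_0(y)=1,
$$

and this solution is continuous in $y$ in the same norm. Choosing a measurable version and removing the stopping, we obtain $\Phi_t(y)=\int_0^yJ_t(z)\,dz$.

*Step 2: the forward rates.* Define $f_t(u)=f_0(u)J_{t\wedge u}(y(u))$. The moment bounds and dominated convergence show that $f$ is a continuous $\mathcal C$-valued process. For $u\ge t$ we have $\int_u^{T^*}f_t=\Phi_t(y(u))$. Set

$$
\sigma_t(u)=\mathbf 1_{\{u>t\}}\,f_t(u)\,e_t\Big(\int_u^{T^*}f_t\Big). \tag{10}
$$

Then $\int_u^{T^*}\sigma_t=\beta_t(\int_u^{T^*}f_t)$ for $u\ge t$, which gives (7). Put $x_t=\int_t^{T^*}f_t$ and $dW_t=dW_t^*-\beta_t(x_t)\,dt$. The equation for $J$ becomes (5). It remains to find an equivalent measure under which $W$ is a Wiener process.

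*Step 3: the risk-neutral measure.* Let $M$ be the stochastic exponential of $\int\langle\beta_t(x_t),dW_t^*\rangle$. For $N>y^*$ let $\zeta_N$ be the first time at which $x_t=N$, and put $d\mathbb Q_N=M_{\zeta_N\wedge T^*}\,d\mathbb Q^*$. Under $\mathbb Q_N$, the process $W$ is a Wiener process up to $\zeta_N$. Integrating (5) in $u$ gives

$$
dx_t=\tfrac12\psi_t(x_t)\,dt+\langle\beta_t(x_t),dW_t\rangle-d\log B_t,
$$

and $B$ is increasing. Define $\Lambda$ by

$$
\Lambda(0)=0,\qquad \Lambda'(y)=\int_0^y\frac{e^{z-y}}{1+\psi^*(z)}\,dz.
$$

Then $\Lambda'\ge0$ and $\Lambda''+\Lambda'=(1+\psi^*)^{-1}$, and $\Lambda(\infty)$ is the integral in (8). Itô's formula yields

$$
\Lambda(N)\,\mathbb Q_N\{\zeta_N\le T^*\}\le\Lambda(y^*)+T^*/2.
$$

Under (8), it follows that $\mathbb E^*\{M_{T^*}\}\ge\mathbb Q_N\{\zeta_N>T^*\}\to1$. So $M$ is a martingale, and $d\mathbb Q=M_{T^*}\,d\mathbb Q^*$ is the required measure.

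*Step 4: necessity.* Suppose that $\psi_t=\gamma(t)^2\psi$ and that (8) fails. Since $\sqrt\psi$ is Lipschitz, $\psi(y)\to\infty$ and $\int^\infty dy/\psi(y)<\infty$. Also $\psi>0$ on $(0,\infty)$, because a zero of $\psi$ would be a period.

In a flow model, fix $0<S<T$. Under $\mathbb Q^S$, the ratio $R=R(S,T)$ is a martingale with

$$
d\langle R\rangle_t=\gamma(t)^2g(R_t)\,dt,\qquad g(r)=r^2\psi(-\log r).
$$

Write $R_t=w_{\langle R\rangle_t}$ for a Brownian motion $w$ started at $R_0$, and let $\tau$ be the exit time of $w$ from $(0,1)$. On the event

$$
\Big\{w_\tau=0,\quad\int_0^\tau\frac{ds}{g(w_s)}<\int_0^S\gamma^2\Big\},
$$

the process $R$ reaches zero by time $S$.

This event has positive probability. Indeed, $w$ can first reach any small $r>0$ while the integral is still arbitrarily small. From $r$, it leaves $(0,2r)$ at zero with probability $1/2$. By the Green function formula, the expected further contribution to the integral is at most

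$$
\int_0^{2r}\frac{x\,dx}{g(x)}=\int_{-\log 2r}^\infty\frac{dy}{\psi(y)},
$$

which tends to zero with $r$. This contradicts the positivity of bond prices. $\square$

REMARK 3.1. A constant $\rho$ makes $\psi$ quadratic, and Step 4 then recovers Morton's explosion. Condition (8) holds for every integrable $\rho$, and also for the two-factor model $\rho(y)=\cos y$.

The closest earlier construction is that of Goodman and Kim (2006). They solve (9) for constant $\rho$ and define bond prices from its solutions, with the long bond as numeraire. Steps 1 and 2 extend their construction to general $\rho$. In their case (8) fails, and the price ratios are only local martingales. Brownian flows on the line with translation invariant covariance were studied by Harris (1984).

We call $\sigma_t$ *nondegenerate* if the functions $u\mapsto\langle\sigma_t(u),h\rangle$, $h\in H$, are dense in $L^2[t,T^*]$. This is the kernel condition of Carmona and Tehranchi (2004), written for forward rates. Under it, their Proposition 3.7 shows that a claim has at most one square-integrable self-financing hedge, even among distribution-valued portfolios in the dual of the first-order Sobolev space.

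PROPOSITION 3.4. *If the support of $\nu_t$ has a finite accumulation point, the volatility (10) is nondegenerate for every curve in $\mathcal C$.*

PROOF. Suppose that $D\in L^2[t,T^*]$ and $\int D(u)\sigma_t(u)\,du=0$. The substitution $y=\int_u^{T^*}f_t$ turns $D$ into an integrable function with compact support whose Fourier transform vanishes on the support of $\nu_t$. The transform is entire, so it vanishes identically. Thus $\int|D|f_t=0$, and $D=0$. $\square$

**4. Black's formula for all tenors.** Formula (2) prescribes a correlation for every pair of adjacent periods. We now show that all these prescriptions are compatible.

THEOREM 4.1. *Let $f_0\in\mathcal C$. A Black market for $\gamma$ with initial forward curve $f_0$ exists if and only if $\gamma(t,S,T)=\gamma(t)$ does not depend on $S$ or $T$. In that case the following statements hold.*

(i) *The joint law of the bond prices under $\mathbb Q^{T^*}$ is the same in every such market.*

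(ii) *The market is realized by the HJM model in which, for $t<u\le v$,*

$$
\frac{d\langle f(u),f(v)\rangle_t}{f_t(u)f_t(v)}=\gamma(t)^2\left[2\Big(\frac{P_t(v)}{P_t(u)}\Big)^2-\frac{P_t(v)}{P_t(u)}\right]dt. \tag{11}
$$

*Each instantaneous forward rate is lognormal with volatility $\gamma$ under its forward measure. If $f_0$ is continuous, then $f_t(u)$ is finite and jointly continuous in $(t,u)$.*

(iii) *This model is nondegenerate, and every claim on finitely many bonds is replicated by those bonds.*

(iv) *No Black market is driven by finitely many Brownian motions.*

PROOF. Necessity is Proposition 2.5. For sufficiency, consider

$$
\rho(y)=2e^{-2|y|}-e^{-|y|}.
$$

Its Fourier transform is

$$
\frac{8}{4+\lambda^2}-\frac{2}{1+\lambda^2}=\frac{6\lambda^2}{(1+\lambda^2)(4+\lambda^2)}\ge0.
$$

So $\rho$ is positive definite, its spectral measure has full support, and $\rho(0)=1$. Integrating $\psi''=2\rho$ gives

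$$
\psi(y)=(1-e^{-|y|})^2.
$$

This function is bounded, so Theorem 3.3 provides a flow model for $\rho_t=\gamma(t)^2\rho$. For any $S<T$ we have $(T-S)L=e^Y-1>0$, and

$$
d\langle e^Y-1\rangle_t=e^{2Y_t}\gamma(t)^2\psi(Y_t)\,dt=\gamma(t)^2(e^{Y_t}-1)^2\,dt. \tag{12}
$$

Since $L$ is a continuous $\mathbb Q^T$-martingale, Lévy's theorem and Lemma 2.3 show that it obeys Black's formula.

Conversely, in any Black market Lemma 2.3 shows that every $Y$ is continuous. Reading (12) backward gives $d\langle Y\rangle_t=\gamma(t)^2\psi(Y_t)\,dt$, and Proposition 3.2(c) proves (i).

Formula (11) is (1) for this $\rho$, and lognormality was noted after Definition 3.1. Here $|e_t(y)-e_t(z)|^2\le C|y-z|$, and $\beta$ is bounded. The Burkholder–Davis–Gundy inequality therefore bounds each $L^p$ norm of $\sup_t|\log J_t(y)-\log J_t(z)|$ by $C_p|y-z|^{1/2}$. Kolmogorov's criterion completes the proof of (ii).

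Statement (iii) follows from Propositions 3.2(b) and 3.4.

Finally, in any Black market the instantaneous covariance matrix of $Y(T_0,T_1),\dots,Y(T_{n-1},T_n)$ is the Gram matrix of the integrals of $e_t$ over $n$ adjacent intervals of positive length. It is nonsingular by the argument of Proposition 3.4. Since $n$ is arbitrary, (iv) follows. $\square$

REMARK 4.1. In this market the unique hedge of a caplet is the familiar one. It holds $\mathcal N(d_+)$ bonds of maturity $S$ and $-\mathcal N(d_+)-K(T-S)\mathcal N(d_-)$ bonds of maturity $T$.

The correlation in (11) has no free parameter and does not involve the horizon. For a flat curve at 4%, it is about $0.89$, $0.52$ and $0.23$ at separations of one, five and ten years. It is negative when $P_t(v)<P_t(u)/2$.

**5. Hedging with the underlying bonds.** Much of the theory of infinite-factor markets enlarges the class of portfolios until replication becomes possible. See Björk, Di Masi, Kabanov and Runggaldier (1997), De Donno and Pratelli (2004) and Kardaras (2024). Taflin (2005) studies which claims are attainable in a fixed dual space, and Alberti and Karbach (2026) study approximation by finitely many maturities.

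In Gaussian fields such as those of Kennedy (1994), the underlying bonds suffice for exact replication, but rates can be negative. We now find the models with positive rates that have this property.

ASSUMPTION 5.1. The volatility is $\sigma_t=\sigma(t,f_t)$, where $\sigma:[0,T^*]\times\mathcal C\to L^2([0,T^*];H)$ is continuous. In addition:

(a) For every $(t,f)$ we are given an HJM model $\mathbb Q_{t,f}$ with this volatility, started from $f$ at time $t$.

(b) The volatility $\sigma(t,f)$ is nondegenerate for all $t<T^*$ and $f\in\mathcal C$.

(c) For all $S<T$ and $k\in(0,1)$ there is a continuous function $c$ on $[0,S]\times\mathcal C$ such that, in each of these models,

$$
\mathbb E^S\{(k-R_S(S,T))^+|\mathcal F_s\}=c(s,f_s).
$$

The value $c(s,f)$ depends on $f$ only through its restriction to $[s,T^*]$. Each point of $[0,S)\times\mathcal C$ has a neighborhood on which $c$ is Lipschitz in $f$, uniformly in $s$.

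REMARK 5.1. The models of Theorem 3.3 satisfy this assumption whenever Proposition 3.4 applies. Only (c) needs comment. The ratio $R$ solves a one-dimensional driftless equation with locally Lipschitz coefficient. Two solutions with the same noise are ordered bounded martingales, so $\mathbb E|R_S-R_S'|=|R_t-R_t'|$. Hence the put price is a 1-Lipschitz function of $R_t$. The Markov property then gives its continuity in time.

DEFINITION 5.2. The model obeys the *two-bond rule* if, under every $\mathbb Q_{t,f}$, every caplet on a period $[S,T]$ with $S>t$ is replicated by the bonds with maturities $S$ and $T$.

Until Lemma 5.7 we fix $S<T$ and work under the $S$-forward measures. Write

$$
R(f)=\exp\Big(-\int_S^Tf\Big),\qquad\Gamma(t,f)=\int_S^T\sigma(t,f)(u)\,du.
$$

Then $dR_s=-R_s\langle\Gamma(s,f_s),dW_s^S\rangle$, and nondegeneracy gives $\Gamma\ne0$. For $h\in H$ we denote by $\sigma h$ the function $u\mapsto\langle\sigma(u),h\rangle$. The first lemma lets us move the curve almost instantaneously by an equivalent change of measure.

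LEMMA 5.3. *Fix $t<S$, $f\in\mathcal C$ and $\delta\in(0,S-t)$ such that $\sigma$ is bounded on*

$$
\mathcal U=[t,t+\delta]\times\{g\in\mathcal C:\|g-f\|\le\delta\}.
$$

*Let $h:\mathcal U\to H$ be bounded and continuous, and let $\tau$ be the first time at which $\|f_s-f\|=\delta$. For each sufficiently small $\theta>0$ there are measures $\mathbb Q_\varepsilon$ equivalent to $\mathbb Q^S_{t,f}$ such that, as $\varepsilon\downarrow0$, we have $\mathbb Q_\varepsilon\{\tau\le t+\varepsilon\}\to0$ and*

$$
\mathbb E_\varepsilon\sup_{t\le s\le(t+\varepsilon)\wedge\tau}\Big\|f_s-f-\frac\theta\varepsilon\int_t^s(\sigma h)(r,f_r)\,dr\Big\|^2\longrightarrow0. \tag{13}
$$

*If $\langle h,\Gamma\rangle=0$ on $\mathcal U$, then $R$ is a $\mathbb Q_\varepsilon$-martingale.*

PROOF. By Girsanov's theorem, give $W^S$ the bounded drift $\theta h(s,f_s)/\varepsilon$ on $[t,(t+\varepsilon)\wedge\tau]$. The original drift of $f$ has norm at most $\sqrt{T^*}\|\sigma\|^2$, so it is bounded on $\mathcal U$. Doob's inequality shows that the expectation in (13) is $O(\varepsilon)$. If $\theta\sup_{\mathcal U}\|\sigma h\|<\delta/2$, the statement about $\tau$ follows. The drift added to $R$ is a multiple of $\langle h,\Gamma\rangle$, which gives the last assertion. $\square$

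In Lemmas 5.4–5.7 we assume the two-bond rule.

LEMMA 5.4. *For $t<S$, the price $c(t,f)$ depends on $f$ only through $R(f)$.*

PROOF. Let $R(f)=R(g)$. We may suppose that $f=g$ on $[0,t]$. Then $\kappa=g-f$ belongs to $L^2[t,T^*]$ and $\int_S^T\kappa=0$. Let $C$ be a Lipschitz constant for $c$ near $(t,f)$, and let $\eta>0$.

By nondegeneracy there are $h_n\in H$ with $\sigma(t,f)h_n\to\kappa$. Then $\langle h_n,\Gamma(t,f)\rangle\to\int_S^T\kappa=0$. After a projection, we obtain $h_0\perp\Gamma(t,f)$ with $\|\sigma(t,f)h_0-\kappa\|<\eta$. Let $h(s,\cdot)$ be the projection of $h_0$ onto the orthogonal complement of $\Gamma(s,\cdot)$. For small $\delta$ we have $\|\sigma h-\kappa\|<\eta$ on $\mathcal U$.

Apply Lemma 5.3. The process $c(s,f_s)$ is a bounded stochastic integral with respect to $R$, so it remains a martingale under $\mathbb Q_\varepsilon$. Thus

$$
c(t,f)=\mathbb E_\varepsilon\{c(t+\varepsilon,f_{t+\varepsilon})\}.
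$$

By (13), the curve $f_{t+\varepsilon}$ lies within $\theta\eta+o(1)$ of $f+\theta\kappa$ with probability tending to one. Letting $\varepsilon\downarrow0$ gives

$$
|c(t,f+\theta\kappa)-c(t,f)|\le C\theta\eta
$$

for all small $\theta$. As $\eta$ is arbitrary, the right derivative in the direction $\kappa$ vanishes.

The same argument applies at $f+\theta\kappa$ for every $\theta\in[0,1)$. A continuous function with zero right derivative is constant, so $c(t,f)=c(t,g)$. $\square$

For $r\in(0,1)$ we have $r^2=2r-1+2\int_0^1(k-r)^+dk$. Hence there is a continuous function $V$ on $[0,S]\times(0,1)$ such that, in all the models,

$$
\mathbb E^S\{R_S^2|\mathcal F_s\}=V(s,R_s),\qquad r^2\le V(s,r)\le r,\qquad V(S,r)=r^2.
$$

The next proof uses the determinant of Karlin and McGregor (1959), in the spirit of Hobson's (1998) three-path proof that prices are convex.

LEMMA 5.5. *For $t<S$, the function $V(t,\cdot)$ is strictly convex.*

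PROOF. Let $D(s;r_1,r_2,r_3)$ be the determinant with rows $(1,r_i,V(s,r_i))$. Run three independent copies of the model from time $t$, with initial curves $f^i$ and ratios $r_1<r_2<r_3$.

The process $D(s;R_s^1,R_s^2,R_s^3)$ is a sum of products of independent bounded martingales, so it is a martingale. Stop it when two ratios first meet. Its terminal value is then either zero or a positive Vandermonde determinant. The stopped martingale is therefore nonnegative, and $V(t,\cdot)$ is convex.

Suppose that $V(t,\cdot)$ is affine on some interval, and let $I$ be a maximal such interval. If $I=(0,1)$, the bounds on $V$ force $V(t,r)=r$. This is impossible because $R_S^2<R_S$. So $I$ has an endpoint in $(0,1)$. We treat a right endpoint $r_3$, the other case being symmetric.

Choose $r_1<r_2<r_3$ in $I$. The stopped martingale now starts at zero, so it vanishes identically. Apply Lemma 5.3 to the third copy with the constant vector $h=-\Gamma_0$, where $\Gamma_0=\Gamma(t,f^3)$. Take $\delta$ so small that

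$$
\tfrac12|\Gamma_0|^2\le\langle\Gamma,\Gamma_0\rangle\le2|\Gamma_0|^2\qquad\text{on }\mathcal U.
$$

Consider the interval $[t,t+\varepsilon]$. Up to errors tending uniformly to zero in probability, $R^1$ and $R^2$ are constant there, and $\log R^3$ increases by an amount between $\theta|\Gamma_0|^2/2$ and $2\theta|\Gamma_0|^2$. In particular, with probability tending to one, no two ratios meet.

For small $\theta$ we thus obtain zeros of $D(t+\varepsilon;\cdot)$ which converge along a subsequence to a triple $(r_1,r_2,r_3')$ with $r_3<r_3'<1$. By continuity, $D(t;r_1,r_2,r_3')=0$. Convexity then makes $V(t,\cdot)$ affine on $[r_1,r_3']$, contradicting the maximality of $I$. $\square$

We pass from prices to volatilities by a comparison of the kind used by Hajek (1985).

LEMMA 5.6. *For $t<S$, the number $|\Gamma(t,f)|$ depends on $f$ only through $R(f)$.*

PROOF. Suppose that $R(f^1)=R(f^2)=r_0$ and

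$$
r_0^2|\Gamma(t,f^1)|^2<\alpha_1<\alpha_2<r_0^2|\Gamma(t,f^2)|^2.
$$

For $r$ in a small interval $I$ around $r_0$, start the model from the curve $(\log r/\log r_0)f^i$, whose ratio is $r$. By a time change, $R_{t+\varepsilon}=r+w_\vartheta$, where $w$ is a Brownian motion and $\vartheta=\langle R\rangle_{t+\varepsilon}-\langle R\rangle_t$ is a stopping time of its filtration.

A fourth moment estimate shows that the curve leaves a fixed small neighborhood of $f^i$ before $t+\varepsilon$ with probability $O(\varepsilon^2)$, uniformly in $r\in I$. Outside an event of this probability, we have $\vartheta\le\alpha_1\varepsilon$ when $i=1$, and $\vartheta\ge\alpha_2\varepsilon$ when $i=2$.

The bounds on $V$ show that $V(t+\varepsilon,\cdot)$ has a convex 2-Lipschitz extension $V_\varepsilon$ to $\mathbb R$. For both values of $i$ we have $V(t,r)=\mathbb E\,V_\varepsilon(r+w_\vartheta)$. Optional stopping at $\vartheta\wedge\alpha_i\varepsilon$ and Jensen's inequality give, for $i=1$ and $i=2$ respectively,

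$$
V(t,r)\le\mathbb E\,V_\varepsilon(r+w_{\alpha_1\varepsilon})+O(\varepsilon^2),\qquad V(t,r)\ge\mathbb E\,V_\varepsilon(r+w_{\alpha_2\varepsilon})-O(\varepsilon^{3/2}).
$$

In the second estimate we used $\mathbb E|w_{\alpha_2\varepsilon}-w_{\vartheta\wedge\alpha_2\varepsilon}|^2=O(\varepsilon^3)$.

Subtract the two estimates and integrate against a nonzero smooth function $\phi\ge0$ with compact support in $I$. Dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$, we get

$$
\tfrac12(\alpha_2-\alpha_1)\int V(t,r)\phi''(r)\,dr\le0.
$$

This contradicts Lemma 5.5. $\square$

For every pair $S<T$ we may now write $|\Gamma(t,f)|^2=a(t,S,T,\int_S^Tf)$. Evaluation on constant curves shows that $a(t,S,T,y)$ is continuous in $(t,y)\in[0,S)\times(0,\infty)$. The next step uses the positivity of rates in an essential way.

LEMMA 5.7. *The function $a(t,S,T,y)$ does not depend on $S$ or $T$.*

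PROOF. We first show that for each $t<S$ there are points $(t_n,y_n)\to(t,0)$ with $a(t_n,S,T,y_n)\to0$.

Otherwise $a\ge a_0>0$ on $[t,t+\delta]\times(0,\delta]$ for some $\delta>0$. Start at time $t$ with $R_t\in(e^{-\delta},1)$, and write $R$ as a time-changed Brownian motion. With positive probability, this Brownian motion reaches $1$ before it reaches $e^{-\delta}$ and before time $a_0\delta e^{-2\delta}$. On that event $R$ reaches $1$ by time $t+\delta$. This is impossible for curves in $\mathcal C$.

Now let $t<S<T<U$, and choose a curve with integrals $y$ over $[S,T]$ and $z$ over $[T,U]$. The triangle inequality in $H$ gives

$$
\Big|\sqrt{a(t,S,U,y+z)}-\sqrt{a(t,S,T,y)}\Big|\le\sqrt{a(t,T,U,z)}.
$$

Pass to the limit along the sequence just found for the pair $(T,U)$. We obtain $a(t,S,U,y)=a(t,S,T,y)$. Exchanging the roles of the two periods gives $a(t,S,U,z)=a(t,T,U,z)$. Taking $U=T^*$ connects any two pairs of dates. $\square$

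THEOREM 5.8. *Under Assumption 5.1, the following statements are equivalent.*

(i) *The model obeys the two-bond rule.*

(ii) *There are real continuous positive definite functions $\rho_t$, $t<T^*$, such that for every $f\in\mathcal C$,*

$$
\langle\sigma(t,f)(u),\sigma(t,f)(v)\rangle=f(u)f(v)\,\rho_t\Big(\int_u^vf\Big)\qquad\text{for almost all }u,v>t.
$$

(iii) *Under every $\mathbb Q_{t,f}$, every claim on finitely many bonds is replicated by those bonds.*

PROOF. Assume (i). Write $\psi_t(y)$ for the common value in Lemma 5.7, extended as an even function with $\psi_t(0)=0$. Fix $S\in(t,T^*)$ and a constant curve $f\equiv m$, and put

$$
b(y)=\int_S^{S+y/m}\sigma(t,f)(u)\,du,\qquad0\le y\le m(T^*-S).
$$

Then $|b(y)-b(z)|^2=\psi_t(y-z)$. Since $m$ is arbitrary, $\psi_t$ is continuous and conditionally negative definite on $\mathbb R$.

By the theorem of von Neumann and Schoenberg (1941), every such function has the spectral form in (6), for a symmetric measure $\nu_t$ that integrates $(1+\lambda^2)^{-1}$. The indefinite integral $b$ is differentiable at some point, so $\psi_t(y)/y^2$ has a finite limit at zero. By Fatou's lemma, $\nu_t$ is finite. Therefore (7) holds, and (ii) follows.

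Assume (ii). Then (7) holds for every curve. Evaluation on constant curves shows that $\psi_t(y)$ and $\rho_t(0)=\|\sigma(t,1)\|^2/(T^*-t)$ are continuous in $t<T^*$. Proposition 3.2(b) now gives (iii).

Finally, (i) is a special case of (iii). $\square$

Under Assumption 5.1, the two-bond rule therefore fails whenever the volatility of $f_t(u)$ depends only on $(t,u,f_t(u))$, as in the examples that motivated Carmona and Tehranchi (2004). It also fails whenever the correlations are deterministic. In either case, varying the curve strictly between two maturities shows that $\rho_t$ would be constant, so the model would have a single factor. Hedging with the underlying bonds requires lognormal forward rates whose correlations depend on the accrued interest, and Theorem 4.1 identifies the one such correlation for which Black's formula is exact for every tenor.
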